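\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\et}{\eta}
\newcommand{\io}{\iota}
\newcommand{\kp}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\rh}{\rho}
\newcommand{\sm}{\sigma}
\newcommand{\ta}{\tau}
\newcommand{\N}{{\mathbb{Z}}_{> 0}}
\newcommand{\Cu}{{\operatorname{Cu}}}
\newcommand{\QT}{{\operatorname{QT}}}
\newcommand{\T}{{\operatorname{T}}}
\newcommand{\rc}{{\operatorname{rc}}}
\newcommand{\spec}{{\operatorname{sp}}}
\newcommand{\dist}{{\operatorname{dist}}}
\newcommand{\Mi}{M_{\infty}}
\newcommand{\cc}[1]{\langle #1 \rangle}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

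\title[Large subalgebras: a short proof]{A short proof
  of the main theorem on large subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Phillips's theorem that
a stably finite simple unital C*-algebra~$A$
and a large subalgebra $B \subset A$
have the same Cuntz semigroup, apart from the classes of projections.
The main step is that a Cuntz subequivalence over~$A$
between elements of~$B$
also holds over~$B$
once an arbitrary nonzero class is added to the larger side.
This follows from one use of the definition
and the parallelogram identity.
We also recover Phillips's results on simplicity, finiteness,
pure infiniteness, traces, quasitraces, and the radius of comparison.
Stable largeness is never needed,
and the order isomorphism holds without stable finiteness.
\end{abstract}

\maketitle

\indent
Our aim is to derive the main theorem on large subalgebras
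directly from the definition,
using only standard facts about Cuntz comparison.

Large subalgebras were introduced by Phillips in~\cite{Ph}.
They are modelled on the subalgebras which Putnam~\cite{Pt}
used to study minimal homeomorphisms of the Cantor set.
The central result, Theorem~6.8 of~\cite{Ph},
says that a large subalgebra of a stably finite algebra
determines the set $\Cu_{+}$ of those Cuntz classes
which are not classes of projections.
Further comparison properties of large subalgebras
are studied in~\cite{FFZ},
and the theorem is quoted and used in~\cite{ABMPS}
to show that certain crossed products are pure.
There is an analog for fixed point algebras
of finite group actions in~\cite{AGP}.
The notes~\cite{PhN} give an exposition of the theory,
with a direct argument for one of the two inequalities between
the radii of comparison.
For the theorem on $\Cu_{+}$ itself,
the only earlier proof we know is the original one.

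Suppose $B$ is large in~$A$ (Definition~\ref{D_Large}).
We prove the following.
\begin{enumerate}
\item\label{I_Simple}
Like~$A$, the algebra $B$ is simple and has infinite dimension.
\item\label{I_Fin}
Each of finiteness, stable finiteness, and pure infiniteness
holds for $A$ exactly when it holds for~$B$.
\item\label{I_QT}
Restriction gives bijections
$\T (A) \to \T (B)$ and $\QT (A) \to \QT (B)$.
\item\label{I_Cu}
The inclusion induces an order isomorphism
$\Cu_{+} (B) \cup \{ 0 \} \to \Cu_{+} (A) \cup \{ 0 \}$.
If $A$ is stably finite, this is an isomorphism of semigroups.
\item\label{I_RC}
$\rc (A) = \rc (B)$.
\end{enumerate}
The main theorem is~(\ref{I_Cu}).
These statements include the five listed in the introduction
of~\cite{Ph}.
There, $B$ is taken to be stably large
(that is, $M_n (B)$ is large in $M_n (A)$ for all~$n$),
and in (\ref{I_Cu}) and~(\ref{I_RC})
the algebra $A$ is taken to be stably finite.
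We do not revisit the constructions of large subalgebras in~\cite{Ph},
by orbit breaking and by tensor products.

Write $\io \colon B \to A$ for the inclusion.
The simplification comes from the following statement
about $\mu, \et \in \Cu (B)$,
which is Lemma~\ref{L_Reflect}:
\[
\io_* (\mu) \leq \io_* (\et)
\quad \Longrightarrow \quad
\mu \leq \et + \kp
\,\,\, {\mbox{for every $\kp \in \Cu (B) \setminus \{ 0 \}$.}}
\]
In the corresponding step of~\cite{Ph} (Lemmas 6.4 and~6.5 there),
the room for the error is a positive element of~$A$.
It has to be moved into a given hereditary subalgebra of~$B$
while staying orthogonal to the rest of the construction.
This takes an approximation lemma (Lemma~5.3 there),
two applications of semiprojectivity,
and long chains of estimates.
In our statement the error is a separate direct summand,
so nothing has to be moved or made orthogonal.
The same statement makes the sequence
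in the proof of surjectivity increasing.

Two other parts of the original argument also drop out.
In~\cite{Ph}, matrices are reached through
a theorem on tensor products of large subalgebras,
which rests on Kirchberg's Slice Lemma
and on a norm estimate in finite algebras (Lemma~2.9 there).
We need only three of the conditions in the definition for matrices,
and these can be checked entry by entry.
Also, the study of functionals on $\Cu_{+} \cup \{ 0 \}$
in Section~3 of~\cite{Ph}
is replaced by translation by one fixed class.

Several ideas are kept from~\cite{Ph}:
cutting down by $1 - g$ at the cost of a summand~$g$,
finding room for errors in the spectrum near zero,
and obtaining a preimage as a supremum.
More specific debts are noted where they occur.
No result of~\cite{Ph} is used in the proofs.

Section~\ref{Sec_Cu} collects general facts on Cuntz comparison.
Section~\ref{Sec_Dfn} contains the definition of a large subalgebra
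and its immediate consequences, including~(\ref{I_Simple}).
The main theorem is proved in Section~\ref{Sec_Main},
and Section~\ref{Sec_Cons} deduces
(\ref{I_Fin}), (\ref{I_QT}), and~(\ref{I_RC}).

\section{Cuntz comparison}\label{Sec_Cu}

\indent
In this section, we fix notation and recall what we need
about the Cuntz semigroup of a C*-algebra~$D$.
None of it is new, and none of it involves large subalgebras.

We regard $D \subset M_n (D) \subset \Mi (D) \subset K \otimes D$,
where $\Mi (D) = \bigcup_n M_n (D)$.
For $a, b \in (K \otimes D)_{+}$,
the relation $a \precsim_D b$ means that $a$ is a limit
of elements $v b v^*$ with $v \in K \otimes D$.
The associated partially ordered set of classes $\cc{a}$ is $\Cu (D)$,
with addition $\cc{a} + \cc{b} = \cc{a \oplus b}$.
The classes of elements of $\Mi (D)_{+}$ form the subsemigroup $W (D)$.
We let $\Cu_{+} (D)$ be the set of classes which contain no projection;
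thus $0 \not\in \Cu_{+} (D)$.
The positive and negative parts of a selfadjoint element $h$
are $h_{+}$ and~$h_{-}$.
For elements of $K \otimes D$,
expressions such as $a + \ep$ and $1 - g$
are formed in the unitization.
When $D$ is unital, $\cc{1_D}$ is the class of the identity of $D$ itself.

\begin{lem}\label{L_Basic}
Let $a, b \in (K \otimes D)_{+}$.
\begin{enumerate}
\item\label{B_Her}
If $a$ is in the hereditary subalgebra generated by~$b$,
in particular if $a \leq b$, then $a \precsim_D b$.
\item\label{B_Sum}
$\cc{a + b} \leq \cc{a} + \cc{b}$, with equality if $a b = 0$.
\item\label{B_Ep}
If $(a - \ep)_{+} \precsim_D b$ for all $\ep > 0$,
then $a \precsim_D b$.
If $a \precsim_D b$ and $\ep > 0$,
then $(a - \ep)_{+} \precsim_D (b - \rh)_{+}$ for some $\rh > 0$.
\item\label{B_Pj}
On projections, $\precsim_D$ is Murray-von Neumann subequivalence.
Each projection in $K \otimes D$ is equivalent to one in $\Mi (D)$.
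\item\label{B_Sup}
Increasing sequences in $\Cu (D)$ have supremums.
These are compatible with addition
and with the maps induced by homomorphisms.
If $\ep_n$ decreases to~$0$,
then $\cc{a} = \sup_n \cc{(a - \ep_n)_{+}}$.
\item\label{B_Lim}
If $\cc{a} \in \Cu_{+} (D)$, then $0$ is a limit point of $\spec (a)$.
\item\label{B_Gap}
If $0 \leq \dt < \rh$ and $\spec (a)$ meets $(\dt, \rh)$,
then there is a nonzero $\kp \in \Cu (D)$ with
$\cc{(a - \rh)_{+}} + \kp \leq \cc{(a - \dt)_{+}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (\ref{B_Her})--(\ref{B_Pj}) are standard
(see Section~2 of~\cite{KR}),
and (\ref{B_Sup}) is from~\cite{CEI}.
For~(\ref{B_Lim}), if $0$ is isolated in $\spec (a)$,
then $a$ is equivalent to the projection $\chi_{(0, \infty)} (a)$.
For~(\ref{B_Gap}),
take $\kp = \cc{f (a)}$,
where $f \geq 0$ is continuous and is nonzero exactly on $(\dt, \rh)$,
and use (\ref{B_Her}) and~(\ref{B_Sum}).
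\end{proof}

We use (\ref{B_Her}), (\ref{B_Sum}), and~(\ref{B_Pj}) without comment.
The next lemma turns operator inequalities into Cuntz subequivalences.
Its proof is an argument of Robert
which appears in the proof of Lemma~1.7 of~\cite{Ph}.

\begin{lem}\label{L_Ineq}
If $a, b \in (K \otimes D)_{+}$ and $\ep > 0$
satisfy $a \leq b + \ep$,
then $(a - \ep)_{+} \precsim_D b$.
\end{lem}

\begin{proof}
Put $e = (a - \ep)_{+}$.
Then $e^3 = e (a - \ep) e \leq e b e$,
so $\cc{e} = \cc{e^3} \leq \cc{b}$.
\end{proof}

The remaining lemmas concern simple algebras.

\begin{lem}\label{L_Absorb}
Let $D$ be simple and unital.
\begin{enumerate}
\item\label{A_Abs}
If $\et + \kp \leq \et$ in $\Cu (D)$ and $\kp \neq 0$,
then $k \cc{1_D} \leq \et$ for all $k \in \N$.
\item\label{A_Inf}
$M_n (D)$ is infinite if and only if
$n \cc{1_D} + \kp \leq n \cc{1_D}$ for some $\kp \neq 0$.
\item\label{A_Pj}
Suppose $a \in (K \otimes D)_{+}$ and $0$ is a limit point of $\spec (a)$.
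Then either $\cc{a} \in \Cu_{+} (D)$,
or $\cc{a} = n \cc{1_D}$ for all sufficiently large~$n$.
If $D$ is stably finite,
then $\cc{a} + \xi \in \Cu_{+} (D)$ for all $\xi \in \Cu (D)$.
\end{enumerate}
\end{lem}

\begin{proof}
By simplicity, $\cc{1_D} \leq m \kp$ for some~$m$
(Proposition 2.7(v) of~\cite{KR}).
So $k \cc{1_D} \leq \et + k m \kp \leq \et$, which is~(\ref{A_Abs}).

For~(\ref{A_Inf}),
given a nonunitary isometry in $M_n (D)$,
let $\kp$ be the class of the complement of its range projection.
Conversely, the inequality and~(\ref{A_Abs})
give $(n + 1) \cc{1_D} \leq n \cc{1_D}$,
so the identity of $M_n (D)$ is infinite.

For~(\ref{A_Pj}), suppose $\cc{a} = \cc{p}$ for a projection~$p$.
Since $(p - \frac{1}{2})_{+} = \frac{1}{2} p$,
Lemma~\ref{L_Basic}(\ref{B_Ep}) gives $\rh > 0$
with $\cc{a} \leq \cc{(a - \rh)_{+}}$.
By Lemma~\ref{L_Basic}(\ref{B_Gap}),
there is then $\kp \neq 0$ with $\cc{a} + \kp \leq \cc{a}$.
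So $n \cc{1_D} \leq \cc{a}$ for all~$n$,
while $\cc{p} \leq n \cc{1_D}$ for large~$n$.
This proves the alternative.
If $D$ is stably finite, its second case is excluded by~(\ref{A_Inf}),
and we apply it to $a \oplus b$, where $\xi = \cc{b}$.
\end{proof}

\begin{lem}\label{L_Glimm}
Let $D$ be simple, unital, and infinite dimensional.
Let $b \in (K \otimes D)_{+}$ be nonzero and let $n \in \N$.
Then $n \cc{y} \leq \cc{b}$ for some positive $y$ of norm~$1$.
One can take $y$ in the hereditary subalgebra generated by~$b$,
or alternatively in~$D$.
\end{lem}

\begin{proof}
This hereditary subalgebra~$E$ is simple.
It is not a matrix algebra,
since otherwise $K \otimes D$ would be an algebra of compact operators
and its unital corner $D$ would be finite dimensional.
So the irreducible representations of~$E$ are infinite dimensional.
By Glimm's lemma (Proposition~4.10 of~\cite{KR}),
a C*-algebra with an irreducible representation of dimension at least~$n$
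receives a nonzero homomorphism from $C_0 ((0, 1]) \otimes M_n$.
Thus $E$ contains $n$ orthogonal nonzero positive elements
which are Cuntz equivalent.
Normalize one of them to get~$y$.
To get $y \in D$, first replace $b$ by a nonzero diagonal entry of~$b$.
\end{proof}

\section{Large subalgebras and their first properties}\label{Sec_Dfn}

\indent
In this section, we recall the definition
and draw three quick consequences.

\begin{dfn}[Definition~4.1 of~\cite{Ph}]\label{D_Large}
Suppose $A$ is a simple unital C*-algebra of infinite dimension,
and $B$ is a C*-subalgebra containing~$1_A$.
One calls $B$ {\emph{large}} in~$A$ when the following holds.
Given $a_1, \ldots, a_m \in A$, $\ep > 0$,
an element $x \in A_{+}$ of norm~$1$, and a nonzero $y \in B_{+}$,
one can find $c_1, \ldots, c_m \in A$ and $g \in B$
with $0 \leq g \leq 1$ such that:
\begin{enumerate}
\item\label{D_Close}
$\| c_j - a_j \| < \ep$ for all~$j$.
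\item\label{D_In}
$(1 - g) c_j \in B$ for all~$j$.
\item\label{D_y}
$g \precsim_B y$.
\item\label{D_x}
$g \precsim_A x$.
\item\label{D_Norm}
$\| (1 - g) x (1 - g) \| > 1 - \ep$.
\end{enumerate}
\end{dfn}

For the rest of the paper, $B$ is large in~$A$,
and $\io_* \colon \Cu (B) \to \Cu (A)$ is induced by the inclusion.
When we apply the definition without naming $x$ or~$y$,
that element is~$1$.

\begin{prp}\label{P_Simple}
The algebra $B$ is simple, and $\dim (B) = \infty$.
\end{prp}

\begin{proof}
For simplicity we follow the proof of Proposition~5.2 of~\cite{Ph}.
Let $I \subset B$ be a closed ideal containing a nonzero $y \geq 0$.
Since $A$ is simple and unital,
$1 = \sum_{j = 1}^m a_j y b_j^*$ for some $a_j, b_j \in A$.
Apply the definition to $y$ and all the $a_j$ and~$b_j$,
with $\ep$ so small that the approximants $c_j$ and~$d_j$
make $z = \sum_{j = 1}^m c_j y d_j^*$ satisfy $\| z - 1 \| < 1$.
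Then $(1 - g) z (1 - g) \in I$,
and $g \in I$ because $g \precsim_B y$.
So $I$ contains the invertible element
\[
(1 - g) z (1 - g) + 2 g - g^2 = 1 + (1 - g) (z - 1) (1 - g).
\]

Suppose $\dim (B) < \infty$.
For finite $F \subset A$ and $\ep \in (0, \frac{1}{2})$, the set
\[
\big\{ h \in B \colon
 {\mbox{$\tfrac{1}{2} \leq \| h \| \leq 1$
  and $\dist (h a, B) \leq \ep$ for all $a \in F$}} \big\}
\]
is compact, and the definition provides an element $1 - g$ in it.
These sets are directed downwards, so they have a common element~$h$.
Then $h A \subset B$ is a nonzero finite dimensional right $A$-module.
This is impossible, since $A$ is simple, unital, and infinite dimensional.
\end{proof}

In particular, Lemmas \ref{L_Absorb} and~\ref{L_Glimm} apply to~$B$.

\begin{lem}\label{L_Small}
For every nonzero $\xi \in \Cu (A)$
there is a nonzero $\kp \in \Cu (B)$ with $\io_* (2 \kp) \leq \xi$.
\end{lem}

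\begin{proof}
Lemma~\ref{L_Glimm} gives $x \in A_{+}$ of norm~$1$
with $2 \cc{x} \leq \xi$.
If $B = A$, take $\kp = \cc{x}$.
Otherwise, apply the definition with this~$x$,
any $a_1 \not\in B$, and $\ep = \dist (a_1, B)$.
Then $c_1 \not\in B$ but $(1 - g) c_1 \in B$, so $g \neq 0$.
Take $\kp = \cc{g}$.
\end{proof}

Conditions (\ref{D_Close})--(\ref{D_y}) of the definition
pass to matrices.

\begin{lem}\label{L_Matrix}
Let $U \subset K \otimes A$ be open and nonempty,
and let $\kp \in \Cu (B)$ be nonzero.
Then there are $c \in U$ and $g \in \Mi (B)$ such that
\[
0 \leq g \leq 1,
\qquad
(1 - g) c \in \Mi (B),
\andeqn
\cc{g} \leq \kp \,\, {\mbox{in $\Cu (B)$.}}
\]
\end{lem}

\begin{proof}
Choose $n$ and $v \in U \cap M_n (A)$.
Lemma~\ref{L_Glimm} gives a nonzero $y \in B_{+}$
with $n \cc{y} \leq \kp$.
Apply the definition to $y$ and the entries of~$v$,
with $\ep$ so small that the matrix $c$ of approximants lies in~$U$.
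Call the resulting positive contraction $g_0$,
and set $g = 1_{M_n} \otimes g_0$.
\end{proof}

\section{The Cuntz semigroups of $B$ and~$A$}\label{Sec_Main}

\indent
In this section, we prove the main theorem.
Two lemmas say that,
up to an arbitrary nonzero error~$\kp$,
the map $\io_*$ reflects the order
and its range approximates every class from below.
We then remove the errors for classes in $\Cu_{+}$.

\begin{lem}\label{L_Reflect}
Let $\mu, \et, \kp \in \Cu (B)$, with $\kp \neq 0$.
If $\io_* (\mu) \leq \io_* (\et)$, then $\mu \leq \et + \kp$.
\end{lem}

\begin{proof}
Write $\mu = \cc{a}$ and $\et = \cc{b}$
with $a, b \in (K \otimes B)_{+}$, and let $\ep > 0$.
Since $a \precsim_A b$,
we can choose $c$ and $g$ as in Lemma~\ref{L_Matrix}
with $\| c b c^* - a \| < \ep$.
Set $w = (1 - g) c \in \Mi (B)$.
Then $(1 - g) a (1 - g) \leq w b w^* + \ep$, so
\begin{align*}
a
& \leq a + (1 - 2 g) a (1 - 2 g)
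\\
& = 2 (1 - g) a (1 - g) + 2 g a g
  \leq 2 w b w^* + 2 g a g + 2 \ep.
\end{align*}
All of $a$, $b$, $g$, and $w$ are in $K \otimes B$.
So Lemma~\ref{L_Ineq} gives, in $\Cu (B)$,
\[
\cc{(a - 2 \ep)_{+}}
 \leq \cc{w b w^*} + \cc{g a g}
 \leq \cc{b} + \cc{g}
 \leq \et + \kp.
\]
Now use Lemma~\ref{L_Basic}(\ref{B_Ep}).
\end{proof}

The second lemma is a shortened form of the construction
in Lemma~6.3 of~\cite{Ph}.

\begin{lem}\label{L_Approx}
Let $a \in (K \otimes A)_{+}$, let $\ep > 0$,
and let $\kp \in \Cu (B)$ be nonzero.
Then there is $\bt \in W (B)$ such that
\[
\io_* (\bt) \leq \cc{a}
\andeqn
\cc{(a - \ep)_{+}} \leq \io_* (\bt + \kp).
\]
\end{lem}

\begin{proof}
Put $\dt = \ep / 2$.
Choose $c$ and $g$ as in Lemma~\ref{L_Matrix}
with $\| c^* c - a \| < \dt$.
Set $w = (1 - g) c$ and $b = (w^* w - \dt)_{+} \in \Mi (B)$.
Since $(1 - g)^2 \leq 1 \leq (1 - g)^2 + 2 g$, we have
\[
w^* w \leq c^* c \leq a + \dt
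\andeqn
a \leq w^* w + 2 c^* g c + \dt \leq b + 2 c^* g c + \ep.
\]
By Lemma~\ref{L_Ineq},
$b \precsim_A a$ and $(a - \ep)_{+} \precsim_A b \oplus g$.
Take $\bt = \cc{b}$.
\end{proof}

The three parts of the following theorem contain, respectively,
Theorems 6.7, 6.6, and~6.8 of~\cite{Ph}.

\begin{thm}\label{T_Main}
Let $B$ be large in~$A$.
\begin{enumerate}
\item\label{M_Ord}
If $\mu \in \Cu (B)$, $\et \in \Cu_{+} (B)$,
and $\io_* (\mu) \leq \io_* (\et)$,
then $\mu \leq \et$.
\item\label{M_Surj}
Every element of $\Cu_{+} (A)$ is in the range of~$\io_*$.
\item\label{M_Iso}
The map $\io_*$ restricts to an order isomorphism
\[
\Cu_{+} (B) \cup \{ 0 \} \to \Cu_{+} (A) \cup \{ 0 \}.
\]
If $A$ is stably finite, both sets are semigroups,
and this map is an isomorphism of ordered semigroups.
\end{enumerate}
\end{thm}

\begin{proof}
For~(\ref{M_Ord}),
write $\mu = \cc{a}$ and $\et = \cc{b}$, and let $\ep > 0$.
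Choose $\rh > 0$ with $(a - \ep)_{+} \precsim_A (b - \rh)_{+}$.
Parts (\ref{B_Lim}) and~(\ref{B_Gap}) of Lemma~\ref{L_Basic}
give a nonzero $\kp \in \Cu (B)$
with $\cc{(b - \rh)_{+}} + \kp \leq \et$.
By Lemma~\ref{L_Reflect}, in $\Cu (B)$ we have
\[
\cc{(a - \ep)_{+}} \leq \cc{(b - \rh)_{+}} + \kp \leq \et.
\]
This holds for all $\ep > 0$, so $\mu \leq \et$.

For~(\ref{M_Surj}), let $\cc{a} \in \Cu_{+} (A)$.
Since $0$ is a limit point of $\spec (a)$, there are numbers
$\ep_1 > \rh_1 > \ep_2 > \rh_2 > \cdots$, tending to~$0$,
such that $\spec (a)$ meets every interval $(\ep_{n + 1}, \rh_n)$.
Lemma~\ref{L_Basic}(\ref{B_Gap}) and Lemma~\ref{L_Small}
give nonzero $\kp_n \in \Cu (B)$ with
\[
\cc{(a - \rh_n)_{+}} + \io_* (2 \kp_n) \leq \cc{(a - \ep_{n + 1})_{+}}.
\]
Lemma~\ref{L_Approx},
applied to $(a - \rh_n)_{+}$, $\ep_n - \rh_n$, and~$\kp_n$,
gives $\bt_n \in W (B)$ with
\[
\io_* (\bt_n) \leq \cc{(a - \rh_n)_{+}}
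\andeqn
\cc{(a - \ep_n)_{+}} \leq \io_* (\bt_n + \kp_n).
\]
Set $\mu_n = \bt_n + 2 \kp_n$.
Then
\begin{equation}\label{Eq_Chain}
\cc{(a - \ep_n)_{+}}
 \leq \io_* (\mu_n)
 \leq \cc{(a - \ep_{n + 1})_{+}}
 \leq \io_* (\bt_{n + 1} + \kp_{n + 1}).
\end{equation}
Lemma~\ref{L_Reflect}, with error $\kp_{n + 1}$,
now gives $\mu_n \leq \mu_{n + 1}$.
By (\ref{Eq_Chain}) and Lemma~\ref{L_Basic}(\ref{B_Sup}),
we get $\io_* (\sup_n \mu_n) = \cc{a}$.

For~(\ref{M_Iso}),
we first check that $\io_* (\Cu_{+} (B)) \subset \Cu_{+} (A)$.
Suppose $\et = \cc{b} \in \Cu_{+} (B)$
but $\io_* (\et) \not\in \Cu_{+} (A)$.
Since $0$ is a limit point of $\spec (b)$,
Lemma~\ref{L_Absorb}(\ref{A_Pj}) gives $n$ with
$\io_* (\et) = n \cc{1_A} = (n + 1) \cc{1_A}$.
Then $\et \leq (n + 1) \cc{1_B}$ by Lemma~\ref{L_Reflect},
and $(n + 1) \cc{1_B} \leq \et$ by~(\ref{M_Ord}).
So $\et$ is the class of a projection, a contradiction.

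Since $\io_*$ sends classes of projections to classes of projections,
any preimage of an element of $\Cu_{+} (A)$ is in $\Cu_{+} (B)$.
Also, $\io_* (\mu) = 0$ only for $\mu = 0$.
So (\ref{M_Ord}) and~(\ref{M_Surj}) give the order isomorphism.
If $A$ is stably finite, then so is its subalgebra~$B$,
and both sets are closed under addition
by Lemma~\ref{L_Absorb}(\ref{A_Pj}).
Finally, $\io_*$ is additive.
\end{proof}

\section{Finiteness, quasitraces, and the radius of comparison}
\label{Sec_Cons}

\indent
In this section, we deduce the remaining statements
from the introduction.
We begin with finiteness and pure infiniteness.

\begin{prp}\label{P_Fin}
If one of $A$ and $B$ is finite, stably finite, or purely infinite,
then the other has the same property.
\end{prp}

\begin{proof}
Finiteness and stable finiteness pass from $A$ to~$B$.
If $M_n (A)$ is infinite,
then $(n + 2) \cc{1_A} \leq n \cc{1_A}$ by Lemma~\ref{L_Absorb}.
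So $(n + 2) \cc{1_B} \leq (n + 1) \cc{1_B}$ by Lemma~\ref{L_Reflect},
and $B$ is not stably finite.

Suppose $A$ contains an isometry $s$ with $q = 1 - s s^* \neq 0$.
Apply Definition~\ref{D_Large}
with $a_1 = x = q$ and $\ep = \frac{1}{10}$,
and set $w = (1 - g) c_1 \in B$.
Since $\| (1 - g) q \| > \frac{9}{10}$ and $q s = 0$,
we have $\| w \| > \frac{4}{5}$ and $\| w s \| < \frac{1}{10}$.
Put $h = 1 - 2 w^* w$.
Then $h_{-} \neq 0$ and $s^* h_{+} s \geq s^* h s \geq \frac{1}{2}$,
so $1 \precsim_A h_{+}$.
Lemma~\ref{L_Glimm} gives a nonzero $\kp \in \Cu (B)$
with $2 \kp \leq \cc{h_{-}}$.
By Lemma~\ref{L_Reflect},
\[
\cc{1_B} + \kp
 \leq \cc{h_{+}} + 2 \kp
 \leq \cc{h_{+} + h_{-}}
 \leq \cc{1_B}.
\]
So $B$ is infinite, by Lemma~\ref{L_Absorb}(\ref{A_Inf}).

A simple unital C*-algebra $D \neq {\mathbb{C}}$ is purely infinite
if and only if $1_D \precsim_D x$ for all nonzero $x \in D_{+}$
(Proposition 4.1.1 of~\cite{Rd}).
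By Lemma~\ref{L_Glimm}, for $D = A$ or $D = B$
this says that every nonzero class dominates $\cc{1_D}$.
That property passes from $B$ to $A$ by Lemma~\ref{L_Small}.
Suppose $A$ has it, and let $\et \in \Cu (B)$ be nonzero.
Choose $\kp \neq 0$ with $2 \kp \leq \et$.
Then $\cc{1_A} \leq \io_* (\kp)$,
so $\cc{1_B} \leq 2 \kp \leq \et$ by Lemma~\ref{L_Reflect}.
\end{proof}

For a unital C*-algebra~$D$,
let $\T (D)$ be the set of tracial states
and $\QT (D)$ the set of normalized $2$-quasitraces.
We recall the following from \cite{BH} and Section~4 of~\cite{ERS}.
Each $\ta \in \QT (D)$ extends canonically to $(K \otimes D)_{+}$.
The space $\QT (D)$ is compact,
and $\ta \mapsto \ta (a)$ is finite and continuous
for $a \in \Mi (D)_{+}$.
Set $d_{\ta} (\cc{a}) = d_{\ta} (a) = \lim_{n} \ta (a^{1/n})$.
Then $\ta \mapsto d_{\ta}$ is a bijection
from $\QT (D)$ to the set of {\emph{normalized functionals}} on $\Cu (D)$.
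These are the additive order preserving maps $\Cu (D) \to [0, \infty]$
which preserve $0$ and supremums of increasing sequences,
and send $\cc{1_D}$ to~$1$.

\begin{thm}\label{T_QT}
Restriction gives bijections
$\QT (A) \to \QT (B)$ and $\T (A) \to \T (B)$.
\end{thm}

\begin{proof}
Let $\ld$ be a normalized functional on $\Cu (B)$.
For the first statement, we must show that
$\ld = \om \circ \io_*$ for exactly one
normalized functional $\om$ on $\Cu (A)$.
The existence of $\ld$ shows that the classes $n \cc{1_B}$ are distinct.
So $B$ is stably finite by Lemma~\ref{L_Absorb},
and so is $A$ by Proposition~\ref{P_Fin}.

Like any infinite dimensional C*-algebra,
$B$ contains a selfadjoint element $z$ with infinite spectrum.
Let $t$ be a limit point of $\spec (z)$, and set $\kp = \cc{| z - t |}$.
Then $\ld (\kp) \leq 1$.
By Lemma~\ref{L_Absorb}(\ref{A_Pj}),
$\xi + \io_* (\kp) \in \Cu_{+} (A)$ for all $\xi \in \Cu (A)$.
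By Theorem~\ref{T_Main},
this class has a unique preimage $\Phi (\xi) \in \Cu (B)$,
and $\Phi$ is order preserving.
Uniqueness of preimages gives
\[
\Phi (\io_* (\mu)) = \mu + \kp,
\quad
\Phi (\xi + \zeta) + \kp = \Phi (\xi) + \Phi (\zeta),
\quad
\Phi \big( \sup_n \xi_n \big) = \sup_n \Phi (\xi_n)
\]
for $\mu \in \Cu (B)$, for $\xi, \zeta \in \Cu (A)$,
and for increasing sequences $(\xi_n)$ in $\Cu (A)$.
Therefore
\[
\om (\xi) = \ld (\Phi (\xi)) - \ld (\kp)
\]
defines a normalized functional with $\om \circ \io_* = \ld$.
Any such functional is given by this formula,
as one sees by applying it to $\xi + \io_* (\kp) = \io_* (\Phi (\xi))$.

It remains to extend a given $\ta \in \T (B)$ to a tracial state.
As in Theorem~6.2 of~\cite{Ph},
we extend it to a state $\varphi$ on~$A$
and show that $\varphi$ is tracial.
The seminorm $\| v \|_2 = \varphi (v^* v)^{1/2}$ satisfies
$\| u v \|_2 \leq \| u \| \cdot \| v \|_2$.
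Let $a \in A$ and $n \in \N$.
Choose a nonzero $y \in B_{+}$ with $n \cc{y} \leq \cc{1_B}$.
Apply Definition~\ref{D_Large} to $a$, $y$, and $\ep = \frac{1}{n}$,
getting $c$ and~$g$, and set $w = (1 - g) c \in B$.
Then $\| g \|_2^2 \leq d_{\ta} (g) \leq \frac{1}{n}$,
and $\| w^* \|_2 = \| w \|_2 \leq \| c \|_2$
because $\ta$ is tracial.
So
\[
\| c^* \|_2
 \leq \| w^* \|_2 + \| c^* g \|_2
 \leq \| c \|_2 + n^{- 1/2} \| c \|.
\]
Letting $n \to \infty$, we get $\varphi (a a^*) \leq \varphi (a^* a)$.
Replacing $a$ with $a^*$ gives equality,
so $\varphi$ is tracial by polarization.
\end{proof}

\begin{dfn}[\cite{Tm}]\label{D_rc}
For $r \geq 0$, a simple unital C*-algebra $D$
has {\emph{$r$-comparison}} if,
for $\af, \bt \in W (D)$,
the inequalities $d_{\ta} (\af) + r < d_{\ta} (\bt)$
for all $\ta \in \QT (D)$
imply $\af \leq \bt$.
The {\emph{radius of comparison}} $\rc (D) \in [0, \infty]$
is the infimum of all such~$r$.
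\end{dfn}

\begin{thm}\label{T_RC}
We have $\rc (A) = \rc (B)$.
\end{thm}

The compactness argument in the proof
is the one used for Proposition~6.12 of~\cite{Ph},
and the treatment of projections is a variant of Lemma~3.6 there.

\begin{proof}[Proof of Theorem~\ref{T_RC}]
Let $0 \leq r < s$.
It suffices to show that if one of the algebras has $r$-comparison,
then the other has $s$-comparison.
We identify $\QT (A)$ with $\QT (B)$ by Theorem~\ref{T_QT}.

Suppose $B$ has $r$-comparison.
Let $a, b \in \Mi (A)_{+}$ satisfy $d_{\ta} (a) + s < d_{\ta} (b)$
for all~$\ta$, and let $\ep > 0$.
For $\dt > 0$ and $t \geq 0$
put $f_{\dt} (t) = \min ( 1, \, (t / \dt - 1)_{+} )$.
For $z \in \Mi (A)_{+}$ we have
\[
d_{\ta} ( (z - 2 \dt)_{+} )
 \leq \ta (f_{\dt} (z))
 \leq d_{\ta} ( (z - \dt)_{+} ).
\]
Hence the open sets
$\{ \ta \colon \ta (f_{\ep} (a)) + s < \ta (f_{\dt} (b)) \}$,
which increase as $\dt$ decreases, cover $\QT (A)$.
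By compactness, there is $\dt > 0$ such that for all~$\ta$,
\begin{equation}\label{Eq_Unif}
d_{\ta} ( (a - 2 \ep)_{+} ) + s < d_{\ta} ( (b - \dt)_{+} ).
\end{equation}
Lemma~\ref{L_Glimm}, applied to~$1_B$, gives a nonzero $\kp \in W (B)$
with $2 d_{\ta} (\kp) \leq s - r$ for all~$\ta$.
Lemma~\ref{L_Approx} gives $\af, \bt \in W (B)$ with
\begin{align*}
\io_* (\af) & \leq \cc{(a - 2 \ep)_{+}},
& \cc{(a - 3 \ep)_{+}} & \leq \io_* (\af + \kp),
\\
\io_* (\bt) & \leq \cc{b},
& \cc{(b - \dt)_{+}} & \leq \io_* (\bt + \kp).
\end{align*}
By~(\ref{Eq_Unif}),
$d_{\ta} (\af) + s < d_{\ta} (\bt) + d_{\ta} (\kp)$,
so $d_{\ta} (\af + \kp) + r < d_{\ta} (\bt)$ for all~$\ta$.
Thus $\af + \kp \leq \bt$,
and $(a - 3 \ep)_{+} \precsim_A b$.
This holds for all $\ep > 0$, so $a \precsim_A b$.

Now suppose $A$ has $r$-comparison.
Let $a, b \in \Mi (B)_{+}$ satisfy $d_{\ta} (a) + s < d_{\ta} (b)$
for all~$\ta$.
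Then $a \precsim_A b$.
If $b = 0$ then $a = 0$,
and if $\cc{b} \in \Cu_{+} (B)$
then $a \precsim_B b$ by Theorem~\ref{T_Main}(\ref{M_Ord}).
So we may assume that $b$ is a nonzero projection $p \in M_n (B)$.
Lemma~\ref{L_Glimm} gives a positive $y \in p M_n (B) p$ of norm~$1$
with $d_{\ta} (y) \leq s - r$ for all~$\ta$.
Put $h = p - 2 y$.
Then $h_{-} \neq 0$ and $p \leq h_{+} + 2 y$.
The inequality gives $d_{\ta} (a) + r < d_{\ta} (h_{+})$ for all~$\ta$,
so $a \precsim_A h_{+}$.
By Lemma~\ref{L_Reflect}, in $\Cu (B)$ we have
\[
\cc{a} \leq \cc{h_{+}} + \cc{h_{-}} = \cc{h_{+} + h_{-}} \leq \cc{p}.
\qedhere
\]
\end{proof}

\end{document}
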